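\documentclass{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Global existence, geodesic completeness and future asymptotics for the
Einstein-Vlasov-scalar field system with plane or hyperbolic symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that all cosmological solutions of the Einstein-Vlasov-scalar field
system with plane or hyperbolic symmetry are future causally geodesically
complete. In the hyperbolic case every non-vacuum solution exists for all areal
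times $0<t<\infty$. Every such solution approaches the flat Bianchi III model at
late times, with a logarithmic correction determined by the number of particles.
In the plane case the metric approaches that of Einstein and de Sitter whenever
particles are present and the total variation of the scalar field is below an
explicit constant. No other restriction is placed on the size of the data. The
results on completeness and asymptotics are new for the Einstein-Vlasov system
as well.
\end{abstract}

\section{Introduction}
Once a cosmological solution of the Einstein equations has been constructed
locally, three global questions arise. One would like to know how far the time
coordinate extends, whether freely falling observers have an infinite future, and
what the geometry looks like at late times. These questions are hard for large
inhomogeneous data when there is no cosmological constant to accelerate the
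expansion. We study them here for collisionless matter together with a massless
scalar field, under plane or hyperbolic symmetry.

Building on work of Rein \cite{rein96}, Tegankong, Noutchegueme and Rendall
\cite{TNR} proved local existence and continuation criteria for this system in
areal coordinates. They also obtained future global existence in the absence of
particles. Tegankong \cite{T} extended the last result to the full system,
following the treatment of the Einstein-Vlasov case in \cite{ARR}. Future geodesic
completeness was obtained in \cite{T} for homogeneous solutions and for a plane
symmetric scalar field alone. Rein \cite{rein04} obtained it for the
Einstein-Vlasov system with hyperbolic symmetry under a size restriction. Both
papers leave the general case open, and for Vlasov matter it is part of a
conjecture of Smulevici \cite[Section 10.5]{S}. For large Vlasov data, Dafermos
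and Rendall \cite{DR} proved future $C^2$-inextendibility.

In the contracting direction, Tegankong and Rendall \cite{TR} showed that the area
radius goes to zero. In the hyperbolic case they needed a sign condition on the
data, and they suggested that the conclusion fails only in vacuum. Smulevici
\cite{S} confirmed this when there is no scalar field.

The late-time behaviour with particles is known in the homogeneous case from work
of Rendall \cite{rendall96,rendall02}. We know of no corresponding result for large
inhomogeneous data. Related recent work concerns mainly fluids: global areal
foliations for large $T^2$-symmetric data are constructed in \cite{LL}, and the
stability of the Einstein-de Sitter model with a polytropic fluid is treated in
\cite{BFW}.

In this paper we prove future geodesic completeness for all data (Theorem
\ref{T:complete}) and confirm the suggestion of \cite{TR} for the full system
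(Theorem \ref{T:past}). We then determine the future asymptotics of every
solution with hyperbolic symmetry (Theorem \ref{T:hyp}). In plane symmetry we
do so for an arbitrary non-zero distribution function, under a restriction on
the scalar field which we have not been able to remove (Theorem \ref{T:plane}).
This restriction is empty for the Einstein-Vlasov system.

Completeness follows from the observation that the matter enters the second
derivative of the area radius along any causal geodesic with a good sign. Burnett
\cite{burnett} used a sign of this kind to bound the lifetime of spherical
universes, and a direct analysis of the geodesic equation in vacuum Gowdy
spacetimes appears in \cite{LS}. For the other results we add a volume term to the
energy of \cite{ARR}, which removes the lapse from its evolution equation.

The main difficulty is the tangential pressure of the scalar field, which has no
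sign. We write the wave equation as the forward equation of the random flight
studied by Kac \cite{kac}. In the hyperbolic case a version of Doeblin's argument
for Markov processes then shows that the oscillation of the field tends to zero.
After that, corrected energies in the spirit of \cite{CBM,ringstrom} can be used.
Pointwise decay is obtained by measuring momenta in a slightly boosted frame, in
which particles and waves feel only the mean rate of expansion.

We use the formulation of \cite{TNR}. The metric is
\begin{equation}\label{metric}
ds^2=-e^{2\mu(t,r)}dt^2+e^{2\lambda(t,r)}dr^2+t^2g_k ,
\end{equation}
where $g_k$ is a complete metric of constant curvature $k$ on a surface.
Throughout, $k=0$ (plane symmetry) or $k=-1$ (hyperbolic symmetry). For $k=1$
there is no global existence in the future \cite{T}. The particles have unit mass
and distribution function $f(t,r,w,F)\ge0$, where $w$ is the radial momentum and
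$F\ge 0$ the squared angular momentum. The scalar field is $\phi(t,r)$. All
unknowns have period $1$ in $r$. A dot stands for $\partial_t$ and a prime for
$\partial_r$. Put
\begin{gather*}
\kappa=e^{\mu-\lambda},\quad E=\sqrt{1+w^2+F/t^2},\quad v=\frac wE,\quad
\langle g\rangle=\pi\int_{-\infty}^\infty\int_0^\infty gf\,dF\,dw,\\
D_\pm=t(\partial_t\pm\kappa\partial_r),\qquad X=D_-\phi,\qquad Y=D_+\phi .
\end{gather*}
The system reads
\begin{gather}
\partial_tf+\kappa v\,\partial_rf-(\dot\lambda w+\kappa\mu'E)\,\partial_wf=0,
\label{vlasov}\\
t\dot\lambda=4\pi t^2e^{2\mu}\rho-\tfrac12(1+ke^{2\mu}),\label{lam}\\
t\dot\mu=4\pi t^2e^{2\mu}p+\tfrac12(1+ke^{2\mu}),\label{mu}\\
\kappa\mu'=-4\pi te^{2\mu}j,\label{con}\\
e^{-2\lambda}\big(\mu''+\mu'(\mu'-\lambda')\big)
-e^{-2\mu}\big(\ddot\lambda+(\dot\lambda+t^{-1})(\dot\lambda-\dot\mu)\big)=4\pi q,
\label{second}\\
\partial_t(t^2\kappa^{-1}\dot\phi)=\partial_r(t^2\kappa\phi'),\label{wave}
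\end{gather}
with
\begin{equation}\label{sources}
\begin{aligned}
t^2\rho&=\langle E\rangle+\tfrac14e^{-2\mu}(X^2+Y^2),&
t^2p&=\langle Ev^2\rangle+\tfrac14e^{-2\mu}(X^2+Y^2),\\
t^2j&=\langle Ev\rangle+\tfrac14e^{-2\mu}(X^2-Y^2),&
t^2q&=t^{-2}\langle F/E\rangle+e^{-2\mu}XY .
\end{aligned}
\end{equation}
The initial data are
\[
(f,\lambda,\mu,\phi,\dot\phi)(1)=
(\mathring f,\mathring\lambda,\mathring\mu,\mathring\phi,\psi).
\]
We always assume that they are periodic and satisfy (\ref{con}), that
$\mathring f,\mathring\lambda,\psi\in C^1$ and $\mathring\mu,\mathring\phi\in C^2$,
that $\mathring f\ge0$, and that $|w|$ and $F$ are bounded on $\supp\mathring f$.
Let $F_0$ be a bound for $F$ there. The data are \emph{vacuum} if
$\mathring f$, $\psi$ and $\mathring\phi'$ vanish identically. Solutions are
regular in the sense of \cite{TNR}. This means that $f,\lambda,\dot\lambda,\mu,\mu'$
are $C^1$, that $\phi$ is $C^2$, and that
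\[
Q(t)=\sup\{|w|\ ;\ (r,w,F)\in\supp f(t)\}
\]
is locally bounded. We set $Q=0$ if $f=0$.

Section 2 collects the basic identities. Section 3 contains the results on global
existence and completeness. In section 4 we show that the scalar field
homogenizes in the hyperbolic case. Section 5 gives the growth of the integrated
quantities, and section 6 the pointwise asymptotics.

\section{Auxiliary quantities and preliminary results}
Integrals without limits are taken over $0\le r\le1$ at fixed $t$. The symbols
$\max$, $\min$ and $\osc=\max-\min$, applied to a single function, also refer to
$r$. The positive constants $C$ and $c$ may depend on the solution, and $a\asymp b$
means $cb\le a\le Cb$.

By (\ref{sources}) and the Cauchy-Schwarz inequality,
\begin{equation}\label{ec}
0\le p\le\rho,\qquad j^2\le\rho p,\qquad |q|\le2\rho .
\end{equation}
Hence the function
\[
\beta=e^{2\mu}\big(4\pi t^2(\rho-p)-k\big)
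\]
is non-negative. Equation (\ref{mu}) can be written
\begin{equation}\label{mass}
\partial_t\big(t(e^{-2\mu}+k)\big)=-8\pi t^2p\le0 .
\end{equation}
It follows that, for $t\ge1$,
\begin{equation}\label{lower}
\begin{aligned}
&e^{2\mu}\ge ct&&\text{if }k=0,\\
&e^{2\mu}\ge c\quad\text{and}\quad\beta\ge e^{2\mu}\ge1-C/t&&\text{if }k=-1 .
\end{aligned}
\end{equation}

\begin{lemma}
Every solution satisfies
\begin{gather}
t\,\partial_t\kappa^{-1}=(\beta-1)\kappa^{-1},\label{kap}\\
\partial_t(\kappa^{-1}\dot\lambda)-\partial_r(\kappa\mu')
=-4\pi e^{\mu+\lambda}q-t^{-1}\partial_t\kappa^{-1},\label{curv}\\
\partial_t(e^\lambda\langle1\rangle)+\partial_r(e^\mu\langle v\rangle)=0 .
\label{number}
\end{gather}
\end{lemma}
\textbf{Proof}: For the first identity subtract (\ref{mu}) from (\ref{lam}). For the
second multiply (\ref{second}) by $e^{\mu+\lambda}$. For the third integrate
(\ref{vlasov}) in $w$ and $F$, using $\partial_wE=v$. $\square$

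\medskip
In particular the particle number $\cN=\int e^\lambda\langle1\rangle\,dr$ is
conserved. Define
\begin{gather*}
\ell=\int e^\lambda dr,\qquad L=\int\kappa^{-1}dr,\qquad V=\int e^{\mu+\lambda}dr,\\
(\cE,\cP,\cQ)=8\pi t^2\int e^{\mu+\lambda}(\rho,p,q)\,dr,\\
G=\cE-kV,\qquad B=\int\beta\kappa^{-1}dr=\tfrac12(\cE-\cP)-kV .
\end{gather*}
Thus $\ell$ is the length of the circle factor, and $0\le B\le G$. Subscripts $f$
and $\phi$ denote the contributions of the two kinds of matter. We have
\begin{gather}
\cE_\phi=2\pi\int\kappa^{-1}(X^2+Y^2)\,dr,\quad |\cQ_\phi|\le2\cE_\phi,\quad
0\le\cQ_f\le F_0t^{-2}\cE,\label{parts}\\
\cE\ge8\pi\cN e^{\min\mu},\qquad \max e^{2\mu}\le e^{2\osc\mu}\,V/L .\label{triv}
\end{gather}

\begin{proposition}
The following relations hold:
\begin{gather}
\frac d{dt}(tL)=B,\label{dL}\\
\tfrac12(\cE+\cP)\min e^{2\mu}\le t\dot V\le\tfrac12(\cE+\cP)\max e^{2\mu},
\label{dV}\\
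t\dot G=G-B-\cQ=\tfrac12(\cE+\cP)-\cQ,\label{dG}\\
\osc\mu\le\frac{\sqrt{\cE\cP}}{4t}\le\frac{\cE}{4t}.\label{osc}
\end{gather}
In particular $|t\dot G|\le3\cE\le3G$.
\end{proposition}
\textbf{Proof}: Equation (\ref{dL}) is the integral of (\ref{kap}). The sum of
(\ref{lam}) and (\ref{mu}) gives (\ref{dV}). By (\ref{lam}),
$2t\int\kappa^{-1}\dot\lambda\,dr=G-L$. The integral of (\ref{curv}) is therefore
\[
\frac d{dt}\,\frac{G-L}{2t}=-\frac{\cQ}{2t^2}-\frac{\dot L}t ,
\]
and with (\ref{dL}) this is (\ref{dG}). Finally, periodicity and (\ref{con}) give
\[
\osc\mu\le\tfrac12\int|\mu'|\,dr=2\pi t\int e^{\mu+\lambda}|j|\,dr ,
\]
and (\ref{osc}) follows from (\ref{ec}). $\square$

\medskip
Consider a future directed causal geodesic with affine parameter $\tau$ and rest
mass $m\in\{0,1\}$. Along it put $w=e^\lambda dr/d\tau$,
$E=\sqrt{m^2+w^2+F/t^2}$ and $v=w/E$. Then $F$ is constant,
$p^0=dt/d\tau=e^{-\mu}E$, and (see \cite{rein04})
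\begin{equation}\label{geo}
\frac{dr}{dt}=\kappa v,\qquad \frac{dw}{dt}=-\dot\lambda w-\kappa\mu'E .
\end{equation}
For $m=1$ these are the characteristics of (\ref{vlasov}).

\begin{lemma}
Along a causal geodesic,
\begin{align}
t\frac d{dt}\log p^0&=-4\pi t^2e^{2\mu}(p-2jv+\rho v^2)
-\frac{1+ke^{2\mu}}2(1-v^2)-\frac F{t^2E^2},\label{p0}\\
t\frac d{dt}\log(e^\mu E)&=4\pi t^2e^{2\mu}(p-\rho v^2)
+\frac{1+ke^{2\mu}}2(1+v^2)-\frac F{t^2E^2}.\label{H}
\end{align}
\end{lemma}
\textbf{Proof}: From (\ref{geo}),
\[
\frac d{dt}\log E=-\dot\lambda v^2-\kappa\mu'v-\frac F{t^3E^2},\qquad
\frac{d\mu}{dt}=\dot\mu+\kappa\mu'v .
\]
Take the difference and the sum, and insert (\ref{lam})--(\ref{con}). $\square$

\medskip
For the scalar field we introduce $\xi_\pm=\phi'\mp\kappa^{-1}\dot\phi$, so that
$X=-t\kappa\xi_+$ and $Y=t\kappa\xi_-$. Let $K(t)$ be the larger of $\max|X|$ and
$\max|Y|$, and let
\[
W(t)=\frac12\int(|\xi_+|+|\xi_-|)\,dr=\int\max\{|\phi'|,\kappa^{-1}|\dot\phi|\}\,dr .
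\]
We call $W$ the total variation of the scalar field.

\begin{lemma}\label{L:wave}
We have
\begin{gather}
\partial_t\xi_\pm\pm\partial_r(\kappa\xi_\pm)=(\xi_\mp-\xi_\pm)/t,\label{kac}\\
D_+X=(1-\beta)X-Y,\qquad D_-Y=(1-\beta)Y-X,\label{XY}\\
\partial_t(|\xi_+|+|\xi_-|)+\partial_r\big(\kappa|\xi_+|-\kappa|\xi_-|\big)\le0
\quad\text{a.e.}\label{L1}
\end{gather}
The function $W$ is non-increasing, and
\begin{equation}\label{West}
\osc\phi\le W/2,\qquad tW\le LK,\qquad
4\pi t^2W^2\le L\cE_\phi,\qquad \cE_\phi\le4\pi tKW .
\end{equation}
\end{lemma}
\textbf{Proof}: The system (\ref{kac}) combines (\ref{wave}) with
$\partial_t\phi'=\partial_r\dot\phi$. Together with (\ref{kap}) it gives (\ref{XY}).
Multiplying (\ref{kac}) by the sign of $\xi_\pm$ and adding gives (\ref{L1}), so $W$
does not increase. For (\ref{West}) use $\osc\phi\le\frac12\int|\phi'|\,dr$, the
identity $2tW=\int\kappa^{-1}(|X|+|Y|)\,dr$, and (\ref{parts}) with the
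Cauchy-Schwarz inequality. $\square$

\medskip
Given a base time $t_1$, define the null curves $\gamma_\pm(t,r)$ by
$\partial_t\gamma_\pm=\pm\kappa(t,\gamma_\pm)$ and $\gamma_\pm(t_1,r)=r$. Put
$J_\pm(t,r)=\kappa^{-1}(t,\gamma_\pm)\,\partial_r\gamma_\pm$. By (\ref{kap}),
\begin{equation}\label{J}
t\,\partial_t\log J_\pm=(\beta-1)(t,\gamma_\pm),\qquad
J_\pm(t_1,r)=\kappa^{-1}(t_1,r).
\end{equation}

\section{Global existence and geodesic completeness}
The only result we take from the literature is the following. It is contained in
\cite[Theorems 4.4--4.7]{TNR}; part 2) is quoted in the form given in
\cite[Theorem 2.1]{TR}.

\begin{theorem}\label{T:local}
The data determine a unique maximal regular solution, on an interval
$]T_-,T_+[$ with $0\le T_-<1<T_+\le\infty$.

1) If $Q$ and $e^{2\mu}$ are bounded on $[1,T_+[$, then $T_+=\infty$.

2) If $Q$, $\mu$ and $e^{-2\mu}\dot\phi^2+e^{-2\lambda}\phi'^2$ are bounded on
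$]T_-,1]$, then $T_-=0$.
\end{theorem}

\begin{proposition}
Along every causal geodesic, for $t\ge t_0$,
\begin{equation}\label{pbound}
p^0(t)^2\le p^0(t_0)^2+|k|\Big(m^2\log\frac t{t_0}+\frac F{2t_0^2}\Big).
\end{equation}
\end{proposition}
\textbf{Proof}: By (\ref{ec}), $p-2jv+\rho v^2\ge0$. So every term on the right of
(\ref{p0}) is non-positive except the one containing $k$. Since
$e^{2\mu}(1-v^2)(p^0)^2=m^2+F/t^2$, we get
\[
\frac d{dt}(p^0)^2\le\frac{|k|}t\Big(m^2+\frac F{t^2}\Big).
\]
Integration gives (\ref{pbound}). $\square$

\begin{theorem}\label{T:complete}{\bf(geodesic completeness)}
Let $k=0$ or $k=-1$. For all initial data $T_+=\infty$, and the spacetime is
future timelike and null geodesically complete.
\end{theorem}
\textbf{Proof}: The first assertion is due to Tegankong \cite{T}; here is a short
argument. Suppose that $T_+<\infty$. On $[1,T_+[$ the functions $G$ and $\osc\mu$
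are bounded by (\ref{dG}) and (\ref{osc}), and $L\ge c$ by (\ref{dL}). Hence
$\max e^{2\mu}\le CV$ by (\ref{triv}), and $\dot V\le CV$ by (\ref{dV}). So
$e^{2\mu}$ is bounded. By (\ref{pbound}), $E=e^\mu p^0$ is bounded on $\supp f$.
This contradicts Theorem \ref{T:local}.

Now suppose that a future inextendible causal geodesic has finite affine length
to the future. By (\ref{pbound}), $d\tau/dt\ge c(1+\log(t/t_0))^{-1/2}$. The right
hand side is not integrable at infinity, so $t$ is bounded along the geodesic.
Then $E$ is bounded too. The tangent vector thus stays in a compact subset of the
tangent bundle and the geodesic can be extended, a contradiction. $\square$

\medskip
We turn to the past. For $k=0$ it is known that $T_-=0$ \cite[Theorem 2.5]{TR}.
For $k=-1$ the same theorem requires $\mathring\mu\le0$.

\begin{theorem}\label{T:past}{\bf(global existence in the past)}
Let $k=-1$. If the data are not vacuum, then $T_-=0$.
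\end{theorem}
\textbf{Proof}: Suppose that $T_->0$, and work on $]T_-,1]$. By (\ref{dG}) and
(\ref{osc}), $G$, $\cE$ and $\osc\mu$ are bounded. From (\ref{dV}) and (\ref{dG}),
\[
t\dot\cE=t\dot G-t\dot V\le\big(3-\tfrac12\min e^{2\mu}\big)\cE ,
\]
and so
\[
\cE(t)\ge\cE(1)\,t^3\exp\int_t^1\min e^{2\mu}\,\frac{ds}{2s}.
\]
Since $\cE(1)>0$, the function $\min e^{2\mu}$ is integrable on $]T_-,1]$. As
$\osc\mu$ is bounded, $\max e^{2\mu}$ is integrable as well. By (\ref{mu}),
$2t\dot\mu\ge-e^{2\mu}$. Therefore $\mu$ is bounded above.

The rest follows the logarithmic estimate of Weaver \cite{weaver}, as used in
\cite{TR}. Let $H(t)$ be the larger of $2$ and the supremum of $e^\mu E$ on
$\supp f(t)$. On this support $|w|\le e^{-\mu}H$, and $f$ and $F$ are bounded. Hence
\[
t^2(\rho-p)=\Big\langle\frac{1+F/t^2}E\Big\rangle
\le C\int_0^{e^{-\mu}H}\frac{dw}{\sqrt{1+w^2}}\le C(\log H+|\mu|).
\]
The product $|\mu|e^{2\mu}$ is bounded, so $\beta\le C\log H$. By (\ref{H}),
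$t\frac d{dt}\log(e^\mu E)\ge-\beta-1$. It follows that
\[
\log H(t)\le C+C\int_t^1\log H(s)\,ds ,
\]
so $H$ and $\beta$ are bounded. Gronwall's lemma applied to (\ref{XY}) now bounds
$K$. Then $t^2e^{2\mu}p\le CH^2+K^2$ is bounded, and by (\ref{mu}) so are $\dot\mu$
and $\mu$. All quantities in part 2) of Theorem \ref{T:local} are therefore bounded,
a contradiction. $\square$

\begin{remark}
For vacuum data with $k=-1$, $\mathring\mu$ is constant and (\ref{mass}) gives
$T_-=\max\{0,1-e^{-2\mathring\mu}\}$. So for $k\le0$ the interval of existence is
$]0,\infty[$, except precisely for vacuum data with $k=-1$ and $\mathring\mu>0$.
\end{remark}

\section{The scalar field in the hyperbolic case}
From now on $t\ge1$. The next proof uses the derivative of $t\phi$ along null
curves, the variable employed by Christodoulou \cite{chr} in spherical symmetry.

\begin{proposition}\label{P:max}
If $k=-1$, then $K\le C$, $G+L\le Ct$ and $\osc\mu\le C$.
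\end{proposition}
\textbf{Proof}: By (\ref{XY}), the functions $u_1=\phi$ and $u_2=\phi+Y$ satisfy
\[
D_+u_1=u_2-u_1,\qquad D_-u_2=(\beta-1)(u_1-u_2).
\]
Let $U(t)$ be the larger of $\max|u_1|$ and $\max|u_2|$. At a point where
$\epsilon u_i=U$ with $\epsilon=\pm1$ we have $u_i'=0$. There
$\epsilon t\dot u_i\le0$ if $i=1$, while $\epsilon t\dot u_i\le CU/t$ if $i=2$, by
(\ref{lower}). The upper right derivative of $U$ is thus at most $CU/t^2$. So $U$
and $Y$ are bounded. Exchanging $D_+$ and $D_-$ bounds $X$.

By Lemma \ref{L:wave}, $\cE_\phi\le Ct$. Now (\ref{lower}), (\ref{parts}),
(\ref{dV}) and (\ref{dG}) give
\[
t\dot\cE\le\tfrac12(\cE+\cP)(1-\min e^{2\mu})-\cQ\le C\cE/t+Ct .
\]
Hence $\cE\le Ct$. Then $\osc\mu\le C$ by (\ref{osc}) and $G\le Ct$ by (\ref{dG}).
Finally $L\le CV\le CG$ by (\ref{lower}). $\square$

\begin{proposition}\label{P:W}
If $k=-1$, then $W(t)\to0$ as $t\to\infty$.
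\end{proposition}
\textbf{Proof}: Suppose not. Then $W\ge c$, since $W$ is monotone, and (\ref{West})
gives $L\ge ct$. By Proposition \ref{P:max}, (\ref{triv}) and (\ref{lower}), $\mu$ is
bounded. By (\ref{pbound}), $e^\mu E/t$ is then bounded on $\supp f$.

\medskip\noindent
\underline{Step 1}: Light circles the universe in a bounded interval of $\log t$.

Fix a base time $t_1\ge1$ and a point $r_0$. Define $\sigma(t)$ by
$\gamma_-(t,\sigma(t))=\gamma_+(t,r_0)$. Then $\sigma(t_1)=r_0$, and differentiation
gives
\begin{equation}\label{sigma}
J_-(t,\sigma(t))\,\dot\sigma(t)=2 .
\end{equation}
We claim that $\sigma(\Theta t_1)\ge r_0+1$ for a constant $\Theta>1$ which is
independent of $t_1$ and $r_0$.

Let $t$ be such that $\sigma(t)\le r_0+1$. Integrate (\ref{number}) and (\ref{L1})
over the triangle with base $\{t_1\}\times[r_0,\sigma(t)]$ and null sides. The flux
out of either side is non-negative. Along the side $\gamma_-(\cdot,\sigma(t))$ we
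therefore have
\[
\int_{t_1}^te^\mu\langle1+v\rangle\,ds\le\cN,\qquad
\int_{t_1}^t|X|\,\frac{ds}s\le W(t_1)\le W(1).
\]
On the other hand, by (\ref{mu}), (\ref{con}) and (\ref{sources}),
\begin{align*}
\beta-1+2D_-\mu&=4\pi t^2e^{2\mu}(\rho+p+2j)
=4\pi\big(X^2+e^{2\mu}\langle E(1+v)^2\rangle\big)\\
&\le C|X|+Cte^\mu\langle1+v\rangle .
\end{align*}
As $\mu$ is bounded, $\int_{t_1}^t(\beta-1)\,ds/s\le C$ along this side. By (\ref{J}),
$J_-(t,\sigma(t))\le C\kappa^{-1}(t_1,\sigma(t))$. Insert this in (\ref{sigma}) and
integrate. As long as $\sigma(t)\le r_0+1$ we find $2(t-t_1)\le CL(t_1)\le Ct_1$,
which proves the claim.

\medskip\noindent
\underline{Step 2}: Contraction of $W$.

Fix $t_0\ge1$. Take $t_1=2t_0$ as base time and let $t_2=\Theta t_1$. For a solution
$(\zeta_+,\zeta_-)$ of the linear system (\ref{kac}) put
$Z_\pm(t,r)=t\,\zeta_\pm(t,\gamma_\pm)\,\partial_r\gamma_\pm$. The system becomes
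\begin{equation}\label{Z}
\partial_tZ_\pm=(\kappa\zeta_\mp)(t,\gamma_\pm)\,J_\pm .
\end{equation}
Picard iteration shows that continuous periodic data at $t_0$ have a unique
continuous solution in this sense. It is non-negative for $t\ge t_0$ if the data
are. Integrating (\ref{Z}) in $r$ shows that $\int(\zeta_++\zeta_-)\,dr$ and
$t^2\int(\zeta_+-\zeta_-)\,dr$ are conserved.

Write $\xi_\pm=\zeta^1_\pm-\zeta^2_\pm$, where the data of $\zeta^1_\pm$ and
$\zeta^2_\pm$ are the positive and negative parts of $\xi_\pm(t_0)$. Let $\zeta$ be
either of these two solutions. Since $\int(\xi_++\xi_-)\,dr=2\int\phi'dr=0$, we
have $\int(\zeta_++\zeta_-)\,dr=W(t_0)$. The second conservation law then gives
\[
\int\zeta_-(t_1,r)\,dr\ge\tfrac38W(t_0).
\]
By (\ref{Z}), $Z_-$ is non-decreasing in $t$. Using (\ref{sigma}) and Step 1, we
obtain for every $r_0$
\begin{align*}
\int_{t_1}^{t_2}(\kappa\zeta_-)(t,\gamma_+(t,r_0))\,dt
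&=\int_{t_1}^{t_2}\frac{Z_-(t,\sigma(t))}{2t}\,\dot\sigma(t)\,dt\\
&\ge\frac1{2\Theta}\int\zeta_-(t_1,r)\,dr\ge cW(t_0).
\end{align*}
By (\ref{J}) and (\ref{lower}), $J_+(t,r_0)\ge c\kappa^{-1}(t_1,r_0)$ for $t\ge t_1$.
So (\ref{Z}) yields
\[
Z_+(t_2,r_0)\ge cW(t_0)\,\kappa^{-1}(t_1,r_0).
\]
This lower bound holds for both solutions. Hence
\[
\int\min\{\zeta^1_+,\zeta^2_+\}(t_2,r)\,dr\ge cW(t_0)\frac{L(t_1)}{t_2}\ge cW(t_0).
\]
The common part cancels in $\xi_+$, so $W(2\Theta t_0)\le(1-c)W(t_0)$ with $c$
independent of $t_0$. Iteration contradicts $W\ge c$. $\square$

\section{Growth of the integrated quantities}
In this section and the next we assume that
\begin{equation}\label{small}
W(t_0)<(2\pi)^{-1/2}\quad\text{for some }t_0\ge1 .
\end{equation}
For $k=-1$ this holds for all data, by Proposition \ref{P:W}. For $k=0$ we also
assume that $\cN>0$.

Put $\omega=B/(tL)=\frac d{dt}\log(tL)\ge0$. Since $B\le G\le Ct^3$, we have
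$c\le tL\le Ct^4$. Hence, with an integration by parts for the second inequality,
\begin{equation}\label{omega}
\int_1^t\omega\,ds\le C+4\log t,\qquad
\int_1^\infty s^{-\varepsilon}\omega\,ds<\infty\quad\text{for all }\varepsilon>0 .
\end{equation}
By (\ref{wave}), $A=t^2\int\kappa^{-1}\dot\phi\,dr$ is constant. Define
\begin{gather*}
\bar\phi=\frac1L\int\kappa^{-1}\phi\,dr,\qquad u=\phi-\bar\phi,\\
\Gamma=8\pi t\int\kappa^{-1}\dot\phi\,u\,dr,\qquad S=8\pi\int\kappa^{-1}u^2dr .
\end{gather*}
From (\ref{West}),
\begin{equation}\label{Gam}
|u|\le W/2,\qquad|\Gamma|\le4\pi tW^2\le L\cE/t .
\end{equation}

\begin{lemma}
Let $\cR=\cQ_f+8\pi A\,d\bar\phi/dt$. Then
\begin{gather}
\frac{d\bar\phi}{dt}=\frac A{t^2L}+\frac1{tL}\int\beta\kappa^{-1}u\,dr,\label{phibar}\\
-C\omega\le\cR\le F_0t^{-2}\cE+C/t+C\omega,\label{Rb}\\
t\frac d{dt}(\cE+\Gamma)=\tfrac12(\cE+\cP)+kt\dot V-\Gamma-\cR,\label{corr}\\
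t^2\frac d{dt}\,\frac{G+\Gamma+S}t=-\int(1-8\pi u^2)\beta\kappa^{-1}dr-2S-\cR .
\label{lyap}
\end{gather}
\end{lemma}
\textbf{Proof}: Equation (\ref{phibar}) follows from (\ref{kap}) and
$\int\kappa^{-1}u\,dr=0$. With (\ref{parts}) and (\ref{Gam}) it implies (\ref{Rb}).
Multiplying (\ref{wave}) by $8\pi u$ and integrating gives
$\frac d{dt}(t\Gamma)=\cQ_\phi-8\pi A\,d\bar\phi/dt$. Thus
\[
t\dot\Gamma=\cQ-\cR-\Gamma .
\]
By (\ref{kap}),
\[
t\dot S=2\Gamma-S+8\pi\int\beta\kappa^{-1}u^2dr .
\]
These two identities and (\ref{dG}) give (\ref{corr}) and (\ref{lyap}). $\square$

\begin{proposition}\label{P:sub}
We have $G\le Ct$, $\int_1^\infty Lt^{-2}dt<\infty$ and $L/t\to0$.
\end{proposition}
\textbf{Proof}: For $t\ge t_0$ we have $8\pi u^2\le2\pi W(t_0)^2<1$. The right hand
side of (\ref{lyap}) is then at most $-cB+C\omega$. Divide by $t^2$ and integrate,
using (\ref{omega}), $S\ge0$ and $|\Gamma|\le Ct$. This bounds $G/t$ and
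$\int_1^\infty Bt^{-2}dt$. By (\ref{dL}),
\[
\int_1^t\frac B{s^2}\,ds=\frac{L(t)}t-L(1)+2\int_1^t\frac L{s^2}\,ds .
\]
So the last integral converges and $L/t$ has a limit. The limit must be zero for
that integral to converge. $\square$

\medskip
By (\ref{Gam}) it follows that $\cE+\Gamma=(1+o(1))\cE$ as $t\to\infty$.

\begin{proposition}\label{P:hyp}
If $k=-1$, then $\cE$ and $\mu$ are bounded, $\ell\asymp V\asymp L$, and
$c\le L\le C(1+\log t)$.
\end{proposition}
\textbf{Proof}: By (\ref{lower}) and (\ref{dV}),
$\frac12(\cE+\cP)-t\dot V\le C\cE/t$. So for large $t$, (\ref{corr}) gives
\[
\frac d{dt}(\cE+\Gamma)\le C\,\frac{1+L}{t^2}\,(\cE+\Gamma)+\frac{C\omega}t .
\]
By Proposition \ref{P:sub} and (\ref{omega}), $\cE$ is bounded. Then (\ref{dG}) gives
$V\le G\le C(1+\log t)$. Also $L\ge c$ by (\ref{kap}) and (\ref{lower}). From
(\ref{triv}), (\ref{dL}) and (\ref{dV}) we get
\[
t\dot V\le CV/L\le CV,\qquad t\dot L=B-L\ge V-L .
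\]
Thus $y=V/L$ satisfies $t\dot y\le y(C-y)$ and is bounded. By (\ref{triv}) and
(\ref{lower}), $\mu$ is bounded, and so $\ell\asymp V\asymp L$. $\square$

\begin{proposition}\label{P:plane}
If $k=0$, then $\cE\asymp L\asymp e^\mu\asymp t^{1/2}$ and $\ell\asymp t$.
\end{proposition}
\textbf{Proof}: Here $G=\cE$, and $\osc\mu\le C$ by Proposition \ref{P:sub}. By
(\ref{triv}) and (\ref{lower}),
\begin{equation}\label{Elow}
\cE\ge ce^{\max\mu}\ge ct^{1/2}.
\end{equation}
Let $\varpi=\cP/\cE\in[0,1]$ and $I(t)=\int_1^t\varpi\,ds/s$. For large $t$,
(\ref{Gam}), (\ref{Rb}) and (\ref{corr}) give
\[
\Big|\frac d{dt}\log(\cE+\Gamma)-\frac{1+\varpi}{2t}\Big|
\le C\big(Lt^{-2}+t^{-5/2}+\omega t^{-3/2}\big).
\]
The right hand side is integrable. So there is a constant $a>0$ with
\begin{equation}\label{Erep}
\cE=(a+o(1))\,t^{1/2}e^{I(t)/2}.
\end{equation}
Since $I$ is non-decreasing, (\ref{dL}) gives
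\begin{equation}\label{Lrep}
tL=L(1)+\frac12\int_1^t(1-\varpi)\cE\,ds\le\Big(\frac13+o(1)\Big)t\cE .
\end{equation}
Hence $\varpi\le\cP/(2L)$ for large $t$.

Let $\bar\mu=L^{-1}\int\kappa^{-1}\mu\,dr$. By (\ref{mu}) and (\ref{kap}),
\begin{equation}\label{mubar}
\Big|\frac{d\bar\mu}{dt}-\frac1{2t}-\frac{\cP}{2tL}\Big|
=\frac1{tL}\Big|\int\beta\kappa^{-1}(\mu-\bar\mu)\,dr\Big|\le\omega\osc\mu .
\end{equation}
Now $\bar\mu\le\log\cE+C$ by (\ref{Elow}). Comparing the integral of (\ref{mubar})
with (\ref{Erep}) we find
\[
\int_1^t\frac{\cP}{sL}\,ds\le C+I(t)+2\int_1^t\omega\osc\mu\,ds .
\]
Since $\varpi\le\cP/(2L)$ for large $t$, the term $I(t)$ can be absorbed on the
left. With (\ref{osc}) this gives
\begin{equation}\label{key}
2I(t)-C\le\int_1^t\frac{\cP}{sL}\,ds\le C+\int_1^t\omega\,\frac{\cE}s\,ds .
\end{equation}

By (\ref{Erep}), $\cE/t=(a+o(1))\exp\big(-\frac12\int_1^t(1-\varpi)\,ds/s\big)$ has a
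limit. Suppose that the limit is positive. Then $I(t)\ge\log t-C$, and
$\cE/L\to\infty$ by Proposition \ref{P:sub}. As $\cP/L=\varpi\cE/L$, the middle term
of (\ref{key}) grows faster than any multiple of $\log t$. But the right hand side
is $O(\log t)$ by (\ref{omega}). Therefore $\cE/t\to0$.

The right hand side of (\ref{key}) is now $o(\log t)$. So $I=o(\log t)$ and
$\cE\le Ct^{3/4}$. By (\ref{omega}) the right hand side of (\ref{key}) is then
bounded, and $I$ converges. Thus $\cE\asymp t^{1/2}$, and $e^\mu\asymp t^{1/2}$ by
(\ref{Elow}). The convergence of $I$ also implies
$\int_1^t\varpi\cE\,ds=o(t^{3/2})$. So (\ref{Lrep}) gives $L\asymp t^{1/2}$. Finally
$\ell\asymp e^\mu L\asymp t$. $\square$

\section{Future asymptotics}
Under the assumptions of section 5 we have shown, for both values of $k$, that
\begin{equation}\label{common}
G\le CL,\qquad c\le L\le Ct^{1/2},\qquad\osc\mu\le Ct^{-1/2},\qquad
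\ell\asymp e^\mu L .
\end{equation}
By (\ref{lam}) and (\ref{kap}) it follows that
\begin{equation}\label{L1est}
\int\kappa^{-1}|\dot\lambda|\,dr+\int|\partial_t\kappa^{-1}|\,dr\le CL/t .
\end{equation}
Let $h=L^{-1}\int\kappa^{-1}\dot\lambda\,dr$ be the mean rate of radial expansion.
Define a periodic function $\chi$, which will serve as the angle of a boost, and a
remainder $R$ by
\[
\chi'=\kappa^{-1}(\dot\lambda-h),\qquad\int\kappa^{-1}\chi\,dr=0,\qquad
R=\dot\chi-\kappa\mu' .
\]
Along any curve with $dr/dt=\kappa v$ we then have
\begin{equation}\label{chi}
\frac{d\chi}{dt}=\kappa\mu'+v(\dot\lambda-h)+R .
\end{equation}

\begin{lemma}\label{L:chi}
We have $|h|\le C/t$, $|\chi|\le CL/t$, $|R|\le CL/t^2$ and
$\exp\int_1^th\,ds\asymp\ell(t)$.
\end{lemma}
\textbf{Proof}: The first two bounds follow from (\ref{L1est}). By (\ref{curv}),
\[
R'=-4\pi e^{\mu+\lambda}q-(t^{-1}+h)\,\partial_t\kappa^{-1}-\dot h\,\kappa^{-1}.
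\]
The first two terms have $L^1$ norm at most $CL/t^2$. The third has one sign and
$\int R'dr=0$, so it obeys the same bound. Thus $\osc R\le CL/t^2$. Since
$\int\mu'dr=0$,
\[
\Big|\int\kappa^{-1}R\,dr\Big|=\Big|\int\chi\,\partial_t\kappa^{-1}dr\Big|
\le CL^2/t^2 ,
\]
and the bound for $R$ follows. Finally
\[
\Big|\frac{\dot\ell}\ell-h\Big|
=\frac1L\Big|\int\Big(\frac{e^\mu L}\ell-1\Big)\kappa^{-1}\dot\lambda\,dr\Big|
\le\frac{C\osc\mu}t\le Ct^{-3/2},
\]
which is integrable. $\square$

\begin{proposition}\label{P:point}
We have $Q+K\le C/L$, and $|\phi-\phi_\infty|\le C/t$ for some constant
$\phi_\infty$. With base time $1$, the functions $J_+X(t,\gamma_+)$ and
$J_-Y(t,\gamma_-)$ converge uniformly in $r$ as $t\to\infty$.
\end{proposition}
\textbf{Proof}: \underline{Step 1}: The momenta.

On a characteristic in $\supp f$ write $w=M\sinh\theta$ with $M=\sqrt{1+F/t^2}$.
Then $v=\tanh\theta$, and (\ref{geo}) becomes
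$\dot\theta=-\dot\lambda v-\kappa\mu'-v\dot M/M$. Add (\ref{chi}) and use Lemma
\ref{L:chi} and $|\dot M/M|\le F_0t^{-3}$. This gives
\[
\frac d{dt}(\theta+\chi)=-h\tanh\theta+R-v\frac{\dot M}M
=-h\tanh(\theta+\chi)+O(L/t^2).
\]
So $z=\sinh(\theta+\chi)$ satisfies $|\dot z+hz|\le CLt^{-2}(1+|z|)$. Multiply by
$\exp\int_1^th\,ds\asymp\ell$. Since $Lt^{-2}$ is integrable, Gronwall's lemma gives
\[
|z(t)|\le\frac C{\ell(t)}\Big(1+\int_1^t\frac{\ell L}{s^2}\,ds\Big).
\]
By Propositions \ref{P:hyp} and \ref{P:plane}, the right hand side is at most $C/L$
in both cases. Also $|\chi|\le CL/t\le C/L$. The constants do not depend on the
characteristic, so $Q\le C/L$.

\medskip\noindent
\underline{Step 2}: The scalar field.

We treat $X$; the argument for $Y$ is the same. Along $\gamma_+$, (\ref{chi}) with
$v=1$ gives
\[
\frac d{dt}(\chi-\mu)=\frac{\beta-1}t-h+R .
\]
By (\ref{J}) and Lemma \ref{L:chi}, $J_+\asymp e^{-\mu}\ell\asymp L$ uniformly in $r$.
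From (\ref{XY}) and (\ref{J}) we obtain, along $\gamma_+$,
\begin{equation}\label{JX}
\frac d{dt}\big(J_+(u+X)\big)=u\,\partial_tJ_+-J_+\frac{d\bar\phi}{dt}.
\end{equation}
Since $\beta\ge0$ we have $|\partial_tJ_+|\le\partial_tJ_++2J_+/t$. By (\ref{phibar})
and (\ref{common}),
\begin{equation}\label{phibar2}
\Big|\frac{d\bar\phi}{dt}\Big|\le\frac C{t^2L}+\frac{CW}t .
\end{equation}
Moreover $L\asymp L(2^n)$ on $[2^n,2^{n+1}]$, by (\ref{L1est}), and $W$ is
non-increasing. So by (\ref{JX}) the total variation of $J_+(u+X)$ on this interval
is at most
\begin{equation}\label{dyadic}
C\big((LW)(2^n)+2^{-n}\big).
\end{equation}

By (\ref{West}) and (\ref{common}), $LW\le CL^2/t\le C$. Summing (\ref{dyadic}) and
using $J_+|u|\le CLW$ gives $LK\le C(1+\log t)$. Then (\ref{West}) improves the bound
for $LW$ to $Ct^{-1/2}(1+\log t)$. Hence (\ref{dyadic}) is summable and $J_+u\to0$.
This proves the uniform convergence and the bound $K\le C/L$. Now $W\le C/t$ by
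(\ref{West}). The assertion about $\phi$ follows from (\ref{Gam}) and
(\ref{phibar2}). $\square$

\begin{theorem}\label{T:hyp}{\bf(hyperbolic symmetry)}
Let $k=-1$. For all initial data the following hold as $t\to\infty$, uniformly in $r$.

1) The functions $\mu$, $t\dot\mu$, $t\dot\lambda$, $te^{-\lambda}\mu'$ and
$t^2\rho$ tend to zero. There is a constant $\phi_\infty$ with
$\phi=\phi_\infty+O(t^{-1})$, and
\[
\frac{\ell(t)}{\log t}\to4\pi\cN .
\]

2) If $\mathring f\not\equiv0$, then
\begin{gather*}
Q+t^2\rho+t|\dot\lambda|=O\big((\log t)^{-1}\big),\\
|\mu|+t|\dot\mu|+te^{-\lambda}|\mu'|=O\big((\log t)^{-2}\big).
\end{gather*}
\end{theorem}
\textbf{Proof}: We first show that $Q$, $K$ and $\cE_\phi$ tend to zero. Recall that
$V\asymp L$ is non-decreasing and that $\cE_\phi\le4\pi LK^2$. If $V\to\infty$, the
claim follows from Proposition \ref{P:point}. If $V$ is bounded, then
$\liminf\cE=0$ by (\ref{dV}). In that case $\cN=0$ by (\ref{triv}), so $Q=0$. Also
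$J_+\asymp1$ and
\[
\cE\ge2\pi\int X(t,\gamma_+)^2J_+\,dr .
\]
The uniform limit of $J_+X(t,\gamma_+)$ is continuous, so it must vanish. The same
holds for $Y$, and the claim follows again.

Since $f$, $F$, $Q$ and $\mu$ are bounded, (\ref{sources}) gives
\begin{equation}\label{pw}
t^2\rho\le C(Q+K^2),\qquad t^2(p+|j|)\le C(Q^2+K^2).
\end{equation}
By (\ref{mass}),
\begin{equation}\label{pwmu}
|e^{-2\mu}-1|\le\frac Ct\Big(1+\int_1^t(Q^2+K^2)\,ds\Big).
\end{equation}
So $t^2\rho$ and $\mu$ tend to zero. By (\ref{lam})--(\ref{con}), so do the three
derivatives in 1). It follows that $\cE\to8\pi\cN$ and
$\cP\le Q^2\cE+\cE_\phi\to0$. Hence $t\dot V\to4\pi\cN$ by (\ref{dV}). As
$\ell/V\to1$, part 1) is proved.

If $\mathring f\not\equiv0$, then $\cN>0$ and $L\asymp1+\log t$. Part 2) follows by
inserting $Q+K\le C/L$ in (\ref{pw}), (\ref{pwmu}) and (\ref{lam})--(\ref{con}).
$\square$

\medskip
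In particular the generalized Kasner exponents $(t\dot\lambda,1,1)/(t\dot\lambda+2)$
converge uniformly to $(0,\frac12,\frac12)$. These are the values of the flat
Bianchi III model.

\begin{theorem}\label{T:plane}{\bf(plane symmetry)}
Let $k=0$ and $\mathring f\not\equiv0$. Assume that
\[
\int_0^1\max\big\{|\mathring\phi'|,\,e^{\mathring\lambda-\mathring\mu}|\psi|\big\}\,dr
<(2\pi)^{-1/2},
\]
or more generally that (\ref{small}) holds. Then there are constants $b>0$ and
$\phi_\infty$ such that, as $t\to\infty$ and uniformly in $r$,
\begin{gather*}
e^\mu=b\,t^{1/2}\big(1+O(t^{-1})\big),\qquad
\ell=\frac{8\pi}3\cN b^2\,t\,\big(1+O(t^{-1})\big),\\
Q=O(t^{-1/2}),\qquad\phi=\phi_\infty+O(t^{-1}).
\end{gather*}
This applies in particular to every non-vacuum plane symmetric solution of the
Einstein-Vlasov system.
\end{theorem}
\textbf{Proof}: Propositions \ref{P:plane} and \ref{P:point} give the statements about
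$Q$ and $\phi$. They also give $\cE_\phi\le4\pi LK^2\le Ct^{-1/2}$ and
$\cP\le Q^2\cE+\cE_\phi\le Ct^{-1/2}$. By (\ref{osc}), $\osc\mu\le C/t$. As
$\omega\le C/t$, (\ref{mubar}) now reads
\[
\frac{d\bar\mu}{dt}=\frac1{2t}+O(t^{-2}),
\]
and the expansion of $e^\mu$ follows. On $\supp f$ we have $E=1+O(t^{-1})$. Hence
$\cE=8\pi\cN b\,t^{1/2}+O(t^{-1/2})$. Integrating (\ref{dL}) gives
\[
tL=\frac{8\pi}3\cN b\,t^{3/2}+O(t^{1/2}).
\]
The expansion of $\ell=\int e^\mu\kappa^{-1}dr$ follows. $\square$

\begin{remark}
When $\mathring f\not\equiv0$, both theorems give convergence of the metric itself.
Introduce the coordinate $x=\ell^{-1}\int_0^re^\lambda dr$, which has period $1$.
Then (\ref{metric}) becomes
\[
-e^{2\mu}dt^2+\ell^2(dx-\dot x\,dt)^2+t^2g_k .
\]
By (\ref{L1est}), $|\dot x|\le C/t$, so $e^{-\mu}\ell|\dot x|\le CL/t$. Compare this
metric with the models
\begin{align*}
&-dt^2+(4\pi\cN\log t)^2dx^2+t^2g_{-1}&&(k=-1),\\
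&-b^2t\,dt^2+t^2\big((\tfrac{8\pi}3\cN b^2)^2dx^2+g_0\big)&&(k=0).
\end{align*}
In an orthonormal frame of the model, the difference is uniformly $o(1)$ in the
first case and $O(t^{-1/2})$ in the second. The second model is the
Einstein-de Sitter solution.
\end{remark}

Theorem \ref{T:plane} does not assert that the density becomes homogeneous. The
case $k=0$, $f=0$ behaves differently and is described in \cite{T}. What remains
open is whether (\ref{small}) holds for every plane symmetric solution with
particles. The proof of Proposition \ref{P:W} does not apply there, because the
bound $\beta\ge1-C/t$ comes from the negative curvature of the orbits.

\end{document}
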